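\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Adj}{\mathcal{N}}
\newcommand{\gl}{\lambda}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[One Compactly Supported Wavelet Basis for All Smoothness Spaces]{A Single Compactly Supported Orthonormal Wavelet Basis for All Besov and Triebel--Lizorkin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
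In this paper, we construct an orthonormal wavelet basis of compactly supported $C^\infty$ functions which characterizes all nonhomogeneous Besov and Triebel--Lizorkin spaces at the same time, with arbitrary local Muckenhoupt weights. A Daubechies wavelet covers only a restricted range of these spaces, and the known $C^\infty$ nonstationary wavelets were shown to cover the $L_2$-Sobolev spaces. Our basis is real-valued and nonstationary, and it is generated by finitely supported filters. Its elements at level $j$ are supported in cubes of side $2L_j2^{-j}$, where $L_j$ may tend to infinity as slowly as we wish. We prove that the condition $L_j\to\infty$ is also necessary. Moreover, no frame with supports of size $O(2^{-j})$, however redundant, characterizes all the Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction and Motivations}

We begin with some notation. The Fourier transform is $\hat f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$. The symbols $\D$, $\D'$ and $\Sw$ stand for the spaces of test functions, distributions and Schwartz functions. Let $\phi^j,\psi^j$, $j\ge0$, be real-valued functions on $\R$, and put $\psi^{j,0}:=\phi^j$ and $\psi^{j,1}:=\psi^j$. In dimension $d$ we use the index set
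\[
\Lambda:=\{(j,k,e)\;:\; j\ge 0,\ k\in\Z^d,\ e\in\{0,1\}^d,\ \text{and } e\ne0 \text{ if } j\ge1\}.
\]
For $\gl=(j,k,e)\in\Lambda$, we write $|\gl|:=j$, $x_\gl:=2^{-j}k$, $Q_\gl:=x_\gl+[0,2^{-j})^d$, and
\begin{equation}\label{system}
\psi_\gl(x):=2^{jd/2}\prod_{\nu=1}^d\psi^{j,e_\nu}(2^jx_\nu-k_\nu),\qquad x\in\R^d.
\end{equation}
The family $\{\psi_\gl\}_{\gl\in\Lambda}$ is called a {\it nonstationary wavelet system}. It is {\it stationary} if the generators $\phi^j$ and $\psi^j$ do not depend on $j$.

A central use of wavelets is to read off the regularity of a function from the size of its coefficients. For a sequence $c=\{c_\gl\}_{\gl\in\Lambda}$ and $s\in\R$, define
\begin{equation}\label{Gj}
G_j[c]:=2^{j(s+d/2)}\sum_{|\gl|=j}|c_\gl|\,\mathbf 1_{Q_\gl}.
\end{equation}
For a weight $w$, the sequence spaces $b^s_{p,q}(w)$ and $f^s_{p,q}(w)$ are given by the quasi-norms
\[
\|c\|_{b^s_{p,q}(w)}:=\big\|\{\|G_j[c]\|_{L_p(w)}\}_{j\ge0}\big\|_{\ell_q},\qquad
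\|c\|_{f^s_{p,q}(w)}:=\big\|\,\|\{G_j[c]\}_{j\ge0}\|_{\ell_q}\big\|_{L_p(w)}.
\]
We consider the Besov spaces $B^s_{p,q}(w)$ and the Triebel--Lizorkin spaces $F^s_{p,q}(w)$ on $\R^d$, as defined by Rychkov \cite{Rychkov}, for
\begin{equation}\label{range}
s\in\R,\quad 0<p<\infty,\quad 0<q\le\infty,\quad w\in A_\infty^{\loc}.
\end{equation}
For Besov spaces, the case $p=\infty$, $w=1$ is understood to be included in \eqref{range}. Here $A^{\loc}_\infty=\bigcup_{u>1}A_u^{\loc}$, and $w\in A_u^{\loc}$ means that the Muckenhoupt $A_u$ condition holds on cubes of volume at most one. This class contains the Muckenhoupt weights and also the weights $e^{\pm|x|}$. The weight $w=1$ gives the classical spaces \cite{Triebel}. We say that $\{\psi_\gl\}$ {\it characterizes} $B^s_{p,q}(w)$ if $f\mapsto\{\la f,\psi_\gl\ra\}$ is an isomorphism of $B^s_{p,q}(w)$ onto $b^s_{p,q}(w)$, and likewise for $F^s_{p,q}(w)$.

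Stationary orthonormal wavelets force a choice between compact support and the range of spaces. The Meyer wavelets \cite{LM} characterize all the unweighted spaces. But they are band-limited, so a coefficient depends on the function on all of $\R^d$, and they do not even belong to $L_2(e^{|x|})$. The Daubechies wavelets \cite{Daub} have compact support, and each space in \eqref{range} is characterized by those of sufficiently high order (see \cite{Triebel} and \cite{IS,Woj}). But the order must grow with $|s|$ and $1/p$, and it also depends on the weight. This cannot be repaired within the stationary theory: an orthonormal wavelet cannot both decay exponentially and have bounded derivatives of all orders \cite[Corollary~5.5.3]{Daub}.

Berkolaiko and Novikov \cite{BN} and Cohen and Dyn \cite{CD} overcame the limit on smoothness by changing the filter from level to level. Using Daubechies filters of increasing order, they obtained orthonormal bases of compactly supported $C^\infty$ functions. Such bases have been studied in the $L_2$-Sobolev spaces $H^s$, see \cite{CD} and \cite[Chapter~8]{NPS}. Han and Shen constructed symmetric $C^\infty$ systems in \cite{HS1}. In \cite{HS2} they proved that a single compactly supported nonstationary tight frame gives equivalent norms on $H^s$ for all $s$. To our knowledge, these are the strongest earlier results for one fixed compactly supported system, and they concern $p=q=2$. The restriction is not only a matter of proof. We shall see in Proposition~\ref{prop:daub} that a system built from Daubechies filters of increasing order never characterizes $B^0_{1,1}$, whichever spectral factors are chosen.

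These works leave the following question open. {\it Is there one compactly supported orthonormal wavelet basis which characterizes all Besov and Triebel--Lizorkin spaces, and how small can its supports be?} The next two theorems answer both parts.

\begin{theorem}\label{thm:main}
Let $\{L_j\}_{j\ge0}$ be real numbers such that $L_j\ge4$ and $L_j\to\infty$. Then there exist real-valued functions $\phi^j,\psi^j\in C^\infty(\R)$, $j\ge 0$, generated by finitely supported orthogonal filters, such that the following statements hold in every dimension $d$.
\begin{enumerate}
\item[{\rm(i)}] The functions $\phi^j$ and $\psi^j$ are supported in $[-L_j,L_j]$, and $\{\phi^j,\psi^j: j\ge0\}$ is a bounded subset of $\Sw(\R)$. The number of vanishing moments of $\psi^j$ tends to infinity with $j$.
\item[{\rm(ii)}] The system \eqref{system} is an orthonormal basis of $L_2(\R^d)$. Every $f\in\D'(\R^d)$ satisfies $f=\sum_\gl\la f,\psi_\gl\ra\psi_\gl$ with unconditional convergence in $\D'(\R^d)$.
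\item[{\rm(iii)}] The system \eqref{system} characterizes $B^s_{p,q}(w)$ and $F^s_{p,q}(w)$ for all parameters in \eqref{range}. If $p,q<\infty$, then it is an unconditional basis of these spaces.
\end{enumerate}
\end{theorem}

The second theorem assumes no orthogonality, no shift invariance and no refinable structure.

\begin{theorem}\label{thm:sharp}
Let $\{g_\gl\}$ be a countable family in $L_2(\R^d)$ in which each index $\gl$ is assigned a level $|\gl|\in\N\cup\{0\}$. Suppose that for every integer $s\ge-1$ there is a constant $C_s$ such that
\begin{equation}\label{sobolev}
C_s^{-1}\|f\|_{H^s}^2\le\sum_\gl 4^{s|\gl|}|\la f,g_\gl\ra|^2\le C_s\|f\|_{H^s}^2,\qquad f\in\Sw(\R^d).
\end{equation}
Then $\sup_\gl 2^{|\gl|}\diam(\supp g_\gl)=\infty$. If in addition $\inf_\gl\|g_\gl\|_{L_2}>0$, then
\[
\lim_{j\to\infty}\ \inf_{|\gl|=j}2^{j}\diam(\supp g_\gl)=\infty.
\]
\end{theorem}

Let us comment on these results. Firstly, since $H^s=B^s_{2,2}$, they give an exact criterion. For a sequence $L_j\ge4$, an orthonormal basis \eqref{system} with generators supported in $[-L_j,L_j]$ can characterize all the spaces \eqref{range} if and only if $L_j\to\infty$. Secondly, the filters used at level $j$ have $O(L_j)$ nonzero coefficients. So the cost of the associated fast transform can be made to exceed linear cost by an arbitrarily slowly growing factor. Thirdly, item (iii) is deduced from a general statement, Theorem~\ref{thm:transfer}, which transfers characterizations by Daubechies wavelets of high order to our basis under a mild condition on the sequence space. Lastly, our filters come from a fixed point argument. We obtain no closed formula for them and no rate for the growth of the number of vanishing moments.

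In section~2 we construct the filters and the orthonormal basis. The main point there is to obtain bounds in $\Sw(\R)$ that are uniform in $j$, no matter how slowly the filters grow. In section~3 we pass to function spaces and prove Theorem~\ref{thm:main}. Section~4 contains the proof of Theorem~\ref{thm:sharp} and the negative result on Daubechies filters.

\section{Nonstationary Orthonormal Wavelets Bounded in the Schwartz Space}

In this section, we approximate a smooth filter of Meyer type by trigonometric polynomial filters and then study the wavelets that they generate.

Let $\Per$ be the real vector space of all $2\pi$-periodic $C^\infty$ functions with real Fourier coefficients, with the $C^\infty$ topology. We call $a\in\Per$ an {\it orthogonal filter} if
\begin{equation}\label{cqf}
a(0)=1\qquad\text{and}\qquad |a(\xi)|^2+|a(\xi+\pi)|^2=1,\quad \xi\in\R.
\end{equation}
The degree of a trigonometric polynomial $\sum_k c_ke^{-ik\xi}$ is the largest $|k|$ with $c_k\neq0$. We write
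\[
D:=[2\pi/3,4\pi/3]\qquad\text{and}\qquad h_1(\xi):=(1+e^{-i\xi})/2 .
\]

Approximation of orthogonal filters by polynomial ones with prescribed zeros was studied by Lawton \cite{Lawton} by means of loop groups. Filters approaching a Meyer filter were also used to control uncertainty constants, by Novikov for autocorrelation functions (see \cite{NPS}) and by Lebedeva \cite{Leb} for exponentially decaying wavelets. We need convergence of the filters themselves, phases included, with all derivatives. The following lemma gives a short direct proof of this. It completes a polynomial to a unit vector by an outer function, a device familiar from the nonlinear Fourier transform (see \cite{AMT}).

\begin{lemma}\label{lem:filter}
There exist an orthogonal filter $h$ which vanishes on $D$ and orthogonal filters $h_m$, $m\ge2$, with the following properties. Each $h_m$ is a trigonometric polynomial with a zero of order at least $m$ at $\pi$, and $h_m\to h$ in $\Per$.
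\end{lemma}

\begin{proof}
Let $v\in\Per$ be strictly positive. Then $\log v(\omega)=\sum_kc_ke^{-ik\omega}$ with $c_{-k}=c_k\in\R$. Define
\[
O[v](\omega):=\exp\Big(\frac{c_0}{2}+\sum_{k\ge1}c_ke^{-ik\omega}\Big).
\]
We have $O[v]\in\Per$, $|O[v]|^2=v$ and $O[v](0)>0$, and the map $v\mapsto O[v]$ is continuous in the $C^\infty$ topology. If $v$ is a trigonometric polynomial, then so is $O[v]$. Indeed, as a function of $z=e^{-i\omega}$, it is the Fej\'er--Riesz factor of $v$ which has no zeros in $|z|\le1$ and is positive at $z=0$.

For $r\in\Per$, put
\[
a_r(\xi):=O\big[(1+|r|^2)^{-1}\big](2\xi)\,\big(h_1(\xi)+r(2\xi)h_1(\xi+\pi)\big).
\]
The vectors $(h_1(\xi),h_1(\xi+\pi))$ and $(h_1(\xi+\pi),h_1(\xi))$ are orthonormal in $\mathbb C^2$. Hence $a_r$ satisfies the second identity in \eqref{cqf}, and $a_r(0)=1$ if $r(0)=0$. The map $r\mapsto a_r$ is continuous on $\Per$. For $|t|<\pi$, a direct calculation gives
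\begin{equation}\label{nearpi}
a_r(\pi+t)=O\big[(1+|r|^2)^{-1}\big](2t)\,e^{-it/2}\cos(t/2)\,\big(r(2t)+i\tan(t/2)\big).
\end{equation}
Fix a real even function $\chi\in C^\infty(\R)$ which is supported in $(-\pi,\pi)$ and equals $1$ on $[-2\pi/3,2\pi/3]$. Define $r_*\in\Per$ by
\[
r_*(\omega):=-i\chi(\omega)\tan(\omega/4),\qquad |\omega|\le\pi,
\]
and let $h:=a_{r_*}$. By \eqref{nearpi}, $h$ is an orthogonal filter vanishing on $D$. Also by \eqref{nearpi}, if $r-r_*$ has a zero of order at least $m$ at $0$, then $a_r$ is an orthogonal filter with a zero of order at least $m$ at $\pi$.

To obtain polynomials, we change variables. The continuous maps
\[
B(r):=r\,O\big[(1+|r|^2)^{-1}\big]\qquad\text{and}\qquad R(\beta):=\beta/O\big[1-|\beta|^2\big]
\]
are mutually inverse between $\Per$ and the open set $\{\beta\in\Per:\|\beta\|_\infty<1\}$. This follows from $1-|B(r)|^2=(1+|r|^2)^{-1}$ and $1+|R(\beta)|^2=(1-|\beta|^2)^{-1}$. Moreover,
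\begin{equation}\label{poly}
a_{R(\beta)}(\xi)=O\big[1-|\beta|^2\big](2\xi)\,h_1(\xi)+\beta(2\xi)\,h_1(\xi+\pi).
\end{equation}
So $a_{R(\beta)}$ is a trigonometric polynomial whenever $\beta$ is one.

Fix $m\ge2$ and $\delta>0$. For $g\in\Per$, let $J(g):=\big(i^{-\nu}g^{(\nu)}(0)/\nu!\big)_{\nu=0}^{m-1}$. This vector lies in $\R^m$ because $g$ has real Fourier coefficients. For $y\in\R^m$ with $|y|\le\delta$, define $r_y\in\Per$ by
\[
r_y(\omega):=r_*(\omega)+\chi(\omega)\sum_{\nu=0}^{m-1}y_\nu(i\omega)^\nu,\qquad|\omega|\le\pi .
\]
Then $J(r_y-r_*)=y$. Let $S_n$ be the $n$th Fourier partial sum operator. The set $\{B(r_y):|y|\le\delta\}$ is compact in $\Per$, and $S_n$ converges to the identity uniformly on it. Therefore
\[
r_{y,n}:=R\big(S_nB(r_y)\big)
\]
is defined for all large $n$ and depends continuously on $y$. Also $r_{y,n}-r_y\to0$ in $\Per$ as $n\to\infty$, uniformly for $|y|\le\delta$. Thus, for large $n$, the map $y\mapsto J(r_y-r_{y,n})$ sends the ball $|y|\le\delta$ continuously into itself. By Brouwer's theorem it has a fixed point $y$, and for this $y$,
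\[
J(r_{y,n}-r_*)=J(r_y-r_*)-J(r_y-r_{y,n})=y-y=0.
\]
By \eqref{nearpi} and \eqref{poly}, $h_m:=a_{r_{y,n}}$ is a polynomial orthogonal filter with a zero of order at least $m$ at $\pi$. Choosing first $\delta$ small and then $n$ large, we achieve $\|h_m-h\|_{C^m}\le1/m$.
\end{proof}

We now fit these filters to the sequence $\{L_j\}$ in Theorem~\ref{thm:main}. Set
\[
\ell_j:=\inf_{n\ge0}\big(L_n-3+\max(j-n,0)\big),\qquad j\ge0.
\]
Then $1\le\ell_j\le L_j-3$ and $\ell_j\le\ell_{j+1}\le\ell_j+1$. Considering $n\le j/2$ and $n>j/2$ separately, we see that $\ell_j\to\infty$. For $j\ge1$, let $m_j$ be the largest $m\le j$ such that $\deg h_m\le\ell_j$. It exists because $\deg h_1=1$, and $m_j\to\infty$. Define
\[
a_j:=h_{m_j},\qquad b_j(\xi):=e^{-i\xi}\,\overline{a_j(\xi+\pi)},\qquad j\ge1,
\]
and
\begin{equation}\label{def:phi}
\widehat{\phi^j}(\xi):=\prod_{n=1}^\infty a_{j+n}(2^{-n}\xi),\qquad
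\widehat{\psi^j}(\xi):=b_{j+1}(\xi/2)\,\widehat{\phi^{j+1}}(\xi/2),\qquad j\ge0.
\end{equation}
Since $a_j\to h$ in $\Per$, we have $|a_j(\xi)-1|\le C|\xi|$ with $C$ independent of $j$. So the products converge uniformly in $j$ and locally uniformly in $\xi$.

\begin{lemma}\label{lem:schwartz}
The functions in \eqref{def:phi} are real-valued and satisfy item {\rm(i)} of Theorem~\ref{thm:main}. Moreover, $\psi_\gl$ is supported in $x_\gl+[-\ell_0-3,\ell_0+3]^d$ for every $\gl\in\Lambda$.
\end{lemma}

\begin{proof}
We have $\sum_{n\ge1}2^{-n}\deg a_{j+n}\le\sum_{n\ge1}2^{-n}(\ell_j+n)=\ell_j+2$. So the partial products in \eqref{def:phi} are Fourier transforms of real measures supported in $[-\ell_j-2,\ell_j+2]$. They are bounded by $1$ and hence converge as tempered distributions. Thus $\phi^j$ is real and is supported in the same interval. Since $\deg b_{j+1}\le\ell_{j+1}+1$, the distribution $\psi^j$ is real and is supported in $[-\ell_j-3,\ell_j+3]\subseteq[-L_j,L_j]$. The last assertion of the lemma follows from $2^{-j}(\ell_j+3)\le\ell_0+3$. Since $b_{j+1}$ has a zero of order at least $m_{j+1}$ at $0$, so does $\widehat{\psi^j}$.

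Next we prove that $\widehat{\phi^j}$ decays rapidly, uniformly in $j$. Fix $M\in\N$. Since $m_j\to\infty$ and $a_j^{(M)}\to0$ uniformly on $D$, Taylor's formula gives an integer $j_M$ such that
\begin{equation}\label{stopband}
|a_j(\xi)|\le 5^{-M}|\xi-\pi|^M,\qquad \xi\in D,\ j>j_M.
\end{equation}
Define a $2\pi$-periodic function $V$ by
\[
V(\xi):=|\xi|\quad\text{for }|\xi|<2\pi/3,\qquad V(\xi):=4\pi/3\quad\text{for }\xi\in D.
\]
Note that $\dist(\xi,2\pi\Z)\le V(\xi)\le4\pi/3$. We claim that
\begin{equation}\label{onestep}
|a_j(\xi)|\,\big(2V(\xi)\big)^M\le V(2\xi)^M,\qquad\xi\in\R,\ j>j_M.
\end{equation}
If $|\xi|<\pi/3$, then $V(2\xi)=2V(\xi)$. If $\pi/3\le|\xi|<2\pi/3$, then $V(2\xi)=4\pi/3>2V(\xi)$. In both cases \eqref{onestep} follows from $|a_j|\le1$. If $\xi\in D$, then by \eqref{stopband} the left-hand side is at most
\[
(8\pi/15)^M|\xi-\pi|^M\le(2|\xi-\pi|)^M=\dist(2\xi,2\pi\Z)^M\le V(2\xi)^M .
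\]
This proves the claim. Applying it at the points $2^{-N}\xi,\dots,2^{-1}\xi$ in turn, we get
\[
2^{NM}\,V(2^{-N}\xi)^M\prod_{n=1}^N|a_{j+n}(2^{-n}\xi)|\le V(\xi)^M,\qquad j\ge j_M,\ N\in\N.
\]
For $|\xi|\ge4\pi/3$, choose $N\ge1$ with $2^{-N}|\xi|\in D$. Then $V(2^{-N}\xi)\ge V(\xi)$ and $V(2^{-N}\xi)>0$, so
\[
|\widehat{\phi^j}(\xi)|\le2^{-NM}\le\Big(\frac{4\pi}{3|\xi|}\Big)^M,\qquad j\ge j_M.
\]
For $j<j_M$ we have $|\widehat{\phi^j}(\xi)|\le|\widehat{\phi^{j_M}}(2^{j-j_M}\xi)|$. Consequently,
\begin{equation}\label{decay}
\sup_{j\ge0}|\widehat{\phi^j}(\xi)|\le C_M(1+|\xi|)^{-M},\qquad \xi\in\R,\ M\in\N.
\end{equation}

It remains to treat the derivatives. Given $\nu\in\N$, choose $A$ such that $\|a_j^{(n)}\|_\infty\le A^n$ for all $j$ and $0\le n\le\nu$. By the Leibniz rule, the $\nu$th derivative of each partial product in \eqref{def:phi} is bounded by $(\sum_{n\ge1}2^{-n}A)^\nu=A^\nu$. Hence every derivative of $\widehat{\phi^j}$ is bounded uniformly in $j$. Now apply Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ on the half-lines $\pm\xi\ge T$. Starting from \eqref{decay}, we see by induction that every derivative of $\widehat{\phi^j}$ satisfies bounds of the form \eqref{decay}. So $\{\phi^j\}$ is bounded in $\Sw(\R)$. Since $\{b_j\}$ is bounded in $\Per$, the same is true of $\{\psi^j\}$.
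\end{proof}

\begin{lemma}\label{lem:onb}
The system \eqref{system} generated by \eqref{def:phi} is an orthonormal basis of $L_2(\R^d)$.
\end{lemma}

\begin{proof}
Let $\Phi_j(\xi):=\sum_{k\in\Z}|\widehat{\phi^j}(\xi+2\pi k)|^2$. By \eqref{def:phi},
\[
\Phi_j(2\xi)=|a_{j+1}(\xi)|^2\Phi_{j+1}(\xi)+|a_{j+1}(\xi+\pi)|^2\Phi_{j+1}(\xi+\pi).
\]
So \eqref{cqf} implies $\|\Phi_j-1\|_\infty\le\|\Phi_{j+1}-1\|_\infty$. As $j\to\infty$, the functions $|\widehat{\phi^j}|$ converge locally uniformly to $\prod_{n\ge1}|h(2^{-n}\xi)|$. Since $h=0$ on $D$ and $|h|=1$ on $[-\pi/3,\pi/3]$, this limit equals $|h(\xi/2)|$ for $|\xi|\le2\pi$ and vanishes elsewhere. Together with \eqref{decay}, this shows that
\[
\Phi_j(\xi)\to|h(\xi/2)|^2+|h(\xi/2-\pi)|^2=1
\]
uniformly on $[0,2\pi]$. Therefore $\Phi_j\equiv1$ for every $j$, that is, the integer shifts of $\phi^j$ are orthonormal.

Let $V_j$ and $W_j$ be the closed spans of $\{2^{j/2}\phi^j(2^j\cdot-k)\}_{k\in\Z}$ and $\{2^{j/2}\psi^j(2^j\cdot-k)\}_{k\in\Z}$. The matrix with rows $(a_{j+1}(\xi),a_{j+1}(\xi+\pi))$ and $(b_{j+1}(\xi),b_{j+1}(\xi+\pi))$ is unitary. Hence these two families together form an orthonormal basis of $V_{j+1}$, and $V_{j+1}=V_j\oplus W_j$.

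For completeness we use the periodization identity in \cite[Lemmas~3 and~4]{Han}. If $\hat f\in\D(\R)$ and $j$ is so large that $\hat f$ is supported in $(-2^j\pi,2^j\pi)$, then Parseval's identity for Fourier series gives
\[
\sum_{k\in\Z}|\la f,2^{j/2}\phi^j(2^j\cdot-k)\ra|^2=\frac1{2\pi}\int_\R|\hat f(\xi)|^2|\widehat{\phi^j}(2^{-j}\xi)|^2d\xi .
\]
Since $\widehat{\phi^j}(0)=1$ and the first derivatives of $\widehat{\phi^j}$ are uniformly bounded, the right-hand side tends to $\|f\|_{L_2}^2$. So $\bigcup_jV_j$ is dense in $L_2(\R)$, which proves the case $d=1$. The general case follows by expanding the $d$-fold tensor power of $V_{j+1}=V_j\oplus W_j$.
\end{proof}

\section{Nonstationary Wavelet Bases in Function Spaces}

In this section, $\{\psi_\gl\}$ is the basis constructed above. We compare it with stationary bases of high order through an almost diagonal matrix, as in Frazier and Jawerth \cite{FJ}. The decay of the matrix is measured by a graph distance, which is a discrete form of the hyperbolic distance used for wavelet matrices in \cite{MC}.

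We write $\gl\sim\mu$ if the levels $|\gl|$ and $|\mu|$ differ by at most one and the closures of $Q_\gl$ and $Q_\mu$ meet. This makes $\Lambda$ a connected graph of bounded degree. Let $\rho$ be its graph distance, and define
\[
(\Adj c)_\gl:=\sum_{\mu\sim\gl}c_\mu .
\]
A quasi-Banach space $X$ of sequences on $\Lambda$ is called {\it admissible} if it has the following three properties: it contains the finitely supported sequences; $|c|\le|c'|$ and $c'\in X$ imply $c\in X$ and $\|c\|_X\le\|c'\|_X$; and $\Adj$ is bounded on $X$. The coordinate functionals are continuous on such a space.

By a {\it stationary basis of order $M$} we mean a stationary orthonormal basis $\{\theta_\gl\}_{\gl\in\Lambda}$ of the form \eqref{system} whose generators are compactly supported $C^M$ functions and whose wavelet has $M$ vanishing moments. The Daubechies wavelets provide such bases for every $M$.

\begin{lemma}\label{lem:gram}
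Let $\{\theta_\mu\}$ be a stationary basis of order $M$. Then
\begin{equation}\label{gram}
|\la\psi_\gl,\theta_\mu\ra|\le C\,2^{-M\rho(\gl,\mu)/2},\qquad\gl,\mu\in\Lambda .
\end{equation}
If $g\in\D(\R^d)$ and $o:=(0,0,0)\in\Lambda$, then
\begin{equation}\label{test}
|\la g,\theta_\mu\ra|+|\la g,\psi_\mu\ra|\le C_g\,2^{-M\rho(o,\mu)/2},\qquad\mu\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the smaller of the levels of $\gl$ and $\mu$, let $j+n$ be the larger one, and put $t:=2^j|x_\gl-x_\mu|_\infty$. By Lemma~\ref{lem:schwartz}, the inner product vanishes unless $|x_\gl-x_\mu|_\infty\le C_0$ for a fixed constant $C_0$. So we assume this inequality.

A change of variables gives
\[
\la\psi_\gl,\theta_\mu\ra=2^{-nd/2}\int_{\R^d}u(z+2^{-n}y)\,v(y)\,dy,\qquad|z|_\infty=t,
\]
where $u$ and $v$ are the tensor product generators at levels $j$ and $j+n$, respectively. By Lemma~\ref{lem:schwartz}, with a constant independent of the indices,
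\[
|\partial^\gamma u(x)|\le C(1+|x|)^{-M}\quad(|\gamma|\le M),\qquad|v(y)|\le C(1+|y|)^{-2M-d-1}.
\]
There is $J\ge1$ such that, if $j+n\ge J$, then $v$ is orthogonal to all polynomials of degree less than $M$. In that case we subtract from $u$ its Taylor polynomial of degree $M-1$ at $z$. The remainder at $z+2^{-n}y$ is at most $C2^{-nM}|y|^M(1+|y|)^M(1+t)^{-M}$. Hence
\begin{equation}\label{almostdiag}
|\la\psi_\gl,\theta_\mu\ra|\le C\,2^{-nM}(1+t)^{-M}.
\end{equation}
If $j+n<J$, then $n<J$, and \eqref{almostdiag} follows from the size estimates alone.

To bound $\rho$, let $\nu:=\min(j,\lceil\log_2(1+t)\rceil)$. From each of $Q_\gl$ and $Q_\mu$ we pass to its dyadic ancestor at level $j-\nu$. This takes $n+2\nu$ steps in total. If $\nu=\lceil\log_2(1+t)\rceil$, then $|x_\gl-x_\mu|_\infty\le2^{\nu-j}$, so the closures of the two ancestors meet. Otherwise the ancestors are unit cubes, and they can be joined in at most $C_0+1$ steps. In both cases,
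\[
\rho(\gl,\mu)\le n+2\log_2(1+t)+C_0+3.
\]
Together with \eqref{almostdiag}, this proves \eqref{gram}. The same argument with $u=g$ and $j=0$ proves \eqref{test}.
\end{proof}

We can now state the general form of item (iii) of Theorem~\ref{thm:main}. In it, the order $M$ depends on $X$, while the basis $\{\psi_\gl\}$ does not.

\begin{theorem}\label{thm:transfer}
For every admissible space $X$ there is $M_0$ with the following property. Let $\{\theta_\mu\}$ be a stationary basis of order $M\ge M_0$. Then $Tc:=\sum_\mu c_\mu\theta_\mu$ converges unconditionally in $\D'(\R^d)$ for every $c\in X$, and
\[
c\mapsto\{\la Tc,\psi_\gl\ra\}_{\gl\in\Lambda}
\]
is an isomorphism of $X$ onto itself.
\end{theorem}

\begin{proof}
Let $\kappa\ge1$ be the constant in the quasi-triangle inequality of $X$. Choose $M_0$ such that $2^{-M_0/2}\kappa\|\Adj\|_{X\to X}<1$, and let $K$ be the matrix with entries $K_{\gl\mu}:=2^{-M\rho(\gl,\mu)/2}$. The matrix $\Adj^n$ has nonnegative entries, and its $(\gl,\mu)$-entry is at least $1$ when $\rho(\gl,\mu)=n$. Hence, coordinatewise,
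\[
K|c|\le\sum_{n=0}^\infty2^{-Mn/2}\Adj^n|c|,\qquad c\in X.
\]
By the choice of $M_0$, the series converges in $X$ and its sum has quasi-norm at most $C\|c\|_X$. So $K|c|$ has finite coordinates and $\|K|c|\|_X\le C\|c\|_X$.

For $g\in\D(\R^d)$, \eqref{test} gives $\sum_\mu|c_\mu\la\theta_\mu,g\ra|\le C_g(K|c|)_o<\infty$. Thus the series defining $Tc$ converges unconditionally in $\D'(\R^d)$. Since $\psi_\gl$ is itself a test function,
\[
\la Tc,\psi_\gl\ra=(Uc)_\gl,\qquad\text{where }U_{\gl\mu}:=\la\theta_\mu,\psi_\gl\ra.
\]
By \eqref{gram}, the entries of $U$ and of its transpose $U^{\mathsf T}$ are dominated by those of $CK$. So both matrices act boundedly on $X$. Both systems are real orthonormal bases, and therefore $U^{\mathsf T}U=UU^{\mathsf T}=I$ as matrices. For $c\in X$, the double series defining $U^{\mathsf T}(Uc)$ and $U(U^{\mathsf T}c)$ converge absolutely, since $K(K|c|)\in X$. By Fubini's theorem both equal $c$. Hence $U$ is an isomorphism of $X$.
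\end{proof}

\begin{lemma}\label{lem:admissible}
The spaces $b^s_{p,q}(w)$ and $f^s_{p,q}(w)$ are admissible for all parameters in \eqref{range}.
\end{lemma}

\begin{proof}
Only the boundedness of $\Adj$ needs proof. Let $\mathcal M$ be the Hardy--Littlewood maximal operator taken over cubes of volume at most one. If $\mu\sim\gl$ and $|\gl|=j$, then $Q_\mu$ has side at least $2^{-j-1}$. Averaging over cubes of side $2^{-j}$ shows that $\mathcal M\mathbf 1_{Q_\mu}\ge2^{-d}$ on the $2^{-j-1}$-neighborhood of $Q_\mu$ in the maximum norm. Repeating this step gives $\mathcal M^2\mathbf 1_{Q_\mu}\ge4^{-d}$ on $Q_\gl$. Since the graph has bounded degree, the functions in \eqref{Gj} satisfy, for every $\tau>0$,
\begin{equation}\label{maximal}
G_j[\Adj c]\le C\sum_{n\ge0,\ |n-j|\le1}\Big(\mathcal M^2\big(G_n[c]^\tau\big)\Big)^{1/\tau}.
\end{equation}
By \cite[Lemma~2.11]{Rychkov}, $\mathcal M$ is bounded on $L_u(w)$ and on $L_u(w;\ell_v)$ whenever $1<u<\infty$, $1<v\le\infty$ and $w\in A_u^{\loc}$. For $p<\infty$, choose $\tau<\min(p,q)$ so small that $w\in A^{\loc}_{p/\tau}$, and apply this result to \eqref{maximal} with $u=p/\tau$ and $v=q/\tau$. For $p=\infty$ and $w=1$, use the boundedness of $\mathcal M$ on $L_\infty$.
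\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) is Lemma~\ref{lem:schwartz}, and the first assertion of item (ii) is Lemma~\ref{lem:onb}.

Let $g\in\D(\R^d)$. By Lemma~\ref{lem:schwartz}, the nonzero terms of $\sum_\gl\la g,\psi_\gl\ra\psi_\gl$ are supported in one compact set, there are $O(2^{jd})$ of them at level $j$, and $\|\psi_\gl\|_{C^r}\le C_r2^{|\gl|(r+d/2)}$. By \eqref{test} and $\rho(o,\gl)\ge|\gl|$, we have $\la g,\psi_\gl\ra=O(2^{-M|\gl|/2})$ for every $M$. So the series converges to $g$ unconditionally in $\D(\R^d)$. Applying $f\in\D'(\R^d)$ to it gives the second assertion of item (ii).

For item (iii), let $A$ be one of the spaces $B^s_{p,q}(w)$ and $F^s_{p,q}(w)$, and let $X$ be the corresponding sequence space. We use the known characterization by Daubechies wavelets: {\it if $\{\theta_\mu\}$ is a Daubechies basis whose order is sufficiently large, depending on $s,p,q,w$ and $d$, then $Tc=\sum_\mu c_\mu\theta_\mu$ defines an isomorphism of $X$ onto $A$.} This is \cite[Theorem~1.64]{Triebel} for $w=1$; for $w\in A_\infty^{\loc}$, see \cite{IS,Woj}. By Lemma~\ref{lem:admissible}, we may also take the order so large that Theorem~\ref{thm:transfer} applies. On $A$, the map $f\mapsto\{\la f,\psi_\gl\ra\}$ then equals $UT^{-1}$, which is an isomorphism of $A$ onto $X$.

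By item (ii), the inverse of this map sends the $\gl$th unit vector to $\psi_\gl$. If $p,q<\infty$, the unit vectors form an unconditional basis of $X$. So $\{\psi_\gl\}$ is an unconditional basis of $A$.
\end{proof}

\section{Necessary Conditions on Supports and Filters}

In this section, we show that the supports in Theorem~\ref{thm:main} cannot be made smaller, and that Daubechies filters cannot replace those of Lemma~\ref{lem:filter}. The first argument reduces, by compactness, to the classical fact behind \cite[Corollary~5.5.3]{Daub}: a nonzero compactly supported function cannot have all its moments equal to zero. Recall that the {\it Bessel bound} of a family $\mathcal G\subseteq L_2(\R^d)$ is the least $\beta$ such that $\sum_{g\in\mathcal G}|\la f,g\ra|^2\le\beta\|f\|_{L_2}^2$ for all $f\in L_2(\R^d)$.

\begin{lemma}\label{lem:bessel}
Suppose that the upper bounds in \eqref{sobolev} hold for all integers $s\ge-1$, and let $L>0$. Let $\beta_j(L)$ be the Bessel bound of the family
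\[
\{g_\gl\;:\;|\gl|=j,\ \diam(\supp g_\gl)\le L2^{-j}\}.
\]
Then $\beta_j(L)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ consist of the functions $2^{-jd/2}g_\gl(2^{-j}\cdot)$ with $g_\gl$ in the above family. It has the same Bessel bound, and its members have supports of diameter at most $L$. Rescaling \eqref{sobolev} gives
\begin{equation}\label{rescaled}
\sum_{g\in\mathcal G_j}|\la f,g\ra|^2\le C_s'\int_{\R^d}|\hat f(\xi)|^2(4^{-j}+|\xi|^2)^s\,d\xi,\qquad f\in\Sw(\R^d),
\end{equation}
with $C_s'$ independent of $j$. Put $Q:=[-L-1,L+1]^d$. Split $\mathcal G_j$ into subfamilies $\mathcal G_{j,k}$, $k\in\Z^d$, such that the members of $\mathcal G_{j,k}$ are supported in $k+Q$. Each point lies in at most $(2L+3)^d$ of these cubes. Hence $\beta_j(L)$ is at most $(2L+3)^d$ times the supremum over $k$ of the Bessel bounds of $\mathcal G_{j,k}$.

Suppose that $\beta_j(L)$ does not tend to $0$. The Bessel bound of a family is the squared norm of its synthesis operator. So there is $\eta>0$ such that, for infinitely many $j$, some $\mathcal G_{j,k}$ admits a finite linear combination
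\[
u_j=\sum_g c_g\,g\qquad\text{with}\qquad\sum_g|c_g|^2\le1\quad\text{and}\quad\|u_j\|_{L_2}\ge\eta .
\]
By the Cauchy--Schwarz inequality, $|\la f,u_j\ra|^2$ is bounded by the right-hand side of \eqref{rescaled}. By duality,
\begin{equation}\label{dual}
\int_{\R^d}|\widehat{u_j}(\xi)|^2(4^{-j}+|\xi|^2)^{-s}\,d\xi\le C_s'',\qquad s=-1,0,1,\dots.
\end{equation}
After a translation we may assume that $u_j$ is supported in $Q$. The cases $s=-1$ and $s=0$ show that $\{u_j\}$ is bounded in $H^1$. By Rellich's theorem, a subsequence converges in $L_2$ to a function $u$ supported in $Q$ with $\|u\|_{L_2}\ge\eta$. Along this subsequence $\widehat{u_j}\to\hat u$ pointwise. So \eqref{dual} and Fatou's lemma give
\[
\int_{\R^d}|\hat u(\xi)|^2|\xi|^{-2s}d\xi<\infty\qquad\text{for all }s\in\N.
\]
Thus the entire function $\hat u$ vanishes to infinite order at the origin. Hence $u=0$, a contradiction.
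\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $2^{|\gl|}\diam(\supp g_\gl)\le L$ for all $\gl$. For $J\in\N$, choose $f_J\in\Sw(\R^d)$ with $\|f_J\|_{L_2}=1$ and with $\widehat{f_J}$ supported in $\{2^J\le|\xi|\le2^{J+1}\}$. The upper bounds in \eqref{sobolev} for $s=1$ and $s=-1$ give, for all $n\in\N$,
\[
\sum_{|\gl|\ge J+n}|\la f_J,g_\gl\ra|^2+\sum_{|\gl|\le J-n}|\la f_J,g_\gl\ra|^2\le C4^{-n},
\]
where $C$ is independent of $J$ and $n$. For $J\ge n$, the lower bound for $s=0$ now yields
\[
C_0^{-1}\le C4^{-n}+\sum_{|j-J|<n}\beta_j(L).
\]
Letting $J\to\infty$ and then $n\to\infty$, we get a contradiction from Lemma~\ref{lem:bessel}. This proves the first assertion.

For the second assertion, fix $L>0$. If $|\gl|=j$ and $\diam(\supp g_\gl)\le L2^{-j}$, then $\|g_\gl\|_{L_2}^2\le\beta_j(L)$. Since the norms are bounded below, Lemma~\ref{lem:bessel} shows that there is no such $\gl$ when $j$ is large.
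\end{proof}

Finally, we return to the bases of \cite{BN,CD}. A Daubechies filter $a$ of order $n$ satisfies
\begin{equation}\label{daub}
|a(\xi)|^2=\sum_{\nu=0}^{n-1}\binom{2n-1}{\nu}\sin^{2\nu}(\xi/2)\cos^{2(2n-1-\nu)}(\xi/2).
\end{equation}

\begin{prop}\label{prop:daub}
Let $d=1$. Let $\phi^j,\psi^j$ be given by \eqref{def:phi}, where now $a_j$ is any Daubechies filter of order $n_j$, with $n_j\to\infty$, and the products are assumed to converge. Then $\|\psi^j\|_{L_1}\to\infty$. Consequently, the system \eqref{system} does not characterize $B^0_{1,1}(\R)$.
\end{prop}

\begin{proof}
The right-hand side of \eqref{daub} is the probability of fewer than $n$ successes in $2n-1$ independent trials, each with success probability $\sin^2(\xi/2)$. By the law of large numbers, it tends to $1$ for $|\xi|<\pi/2$ and to $0$ for $\pi/2<|\xi|\le\pi$. By Markov's inequality, $1-|a(\xi)|^2\le\xi^2/2$ for every $n$. So we may pass to the limit factor by factor in \eqref{def:phi}. We find that $|\widehat{\psi^j}|^2$ converges, boundedly and almost everywhere, to the indicator function of $\{\pi<|\xi|<2\pi\}$.

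Suppose that $\|\psi^j\|_{L_1}$ is bounded along a subsequence. Then the autocorrelations $\psi^j*\overline{\psi^j(-\cdot)}$ are bounded in $L_1(\R)$ along it, and a further subsequence converges in the weak-$*$ sense to a finite measure. The Fourier transform of this measure is continuous and agrees almost everywhere with the above indicator function. This is impossible.

If the system characterized $B^0_{1,1}(\R)$, then the embedding $B^0_{1,1}(\R)\subset L_1(\R)$ would give, for $\gl=(j,0,1)$,
\[
2^{-j/2}\|\psi^j\|_{L_1}=\|\psi_\gl\|_{L_1}\le C\|\psi_\gl\|_{B^0_{1,1}}\le C'2^{-j/2}.
\]
The last inequality holds because the system is orthonormal \cite{BN,CD}, so that the coefficient sequence of $\psi_\gl$ is the $\gl$th unit vector. This contradicts $\|\psi^j\|_{L_1}\to\infty$.
\end{proof}

\end{document}
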